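\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\CBC}{\mathrm{CBC}}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\tl}{\mathrm{tl}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Lc}{\mathcal L}
\newcommand{\pr}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{A tight birthday bound for CBC-MAC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a tight security bound for the original CBC-MAC over a random permutation of $n$-bit blocks. An adversary making $q$ adaptive prefix-free queries, with $\sigma$ blocks in total, distinguishes it from a random function with advantage
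\[
O\big(q^2/2^n+\sigma(\sqrt{nq}+n)/2^n+\sigma^3/2^{2n}\big).
\]
For messages of length $\ell\le 2^{n/6}$ and any $q$ between $n\ell^2$ and $2^{n/2}$, the optimal advantage is therefore $\Theta(q^2/2^n)$. The best previous bound, which goes back to Bellare, Pietrzak and Rogaway, is larger by a factor of $\ell$. Tight bounds were known for variants that encrypt the tag or mask the last block, and the case of the original construction was open. The proof allows a large number of internal collisions. We show that their contribution cancels the cost of avoiding all other collisions, because of a count of vertices and edges in a graph of pairs.
\end{abstract}

\section{Introduction}

Message authentication codes are among the most widely deployed cryptographic tools, and cipher block chaining is the classical way to build one from a block cipher. Let $V=\{0,1\}^n$ and $N=2^n$, and write $+$ for bitwise exclusive or. A message is a nonempty sequence $M=(m_1,\dots,m_r)$ of blocks in $V$. Its CBC-MAC tag under a permutation $\pi$ of $V$ is
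\[
\CBC_\pi(M)=y_r,\qquad\text{where}\quad y_0=0,\quad y_j=\pi(y_{j-1}+m_j).
\]
Following Bellare, Kilian and Rogaway~\cite{BKR00}, one takes $\pi$ uniformly at random and asks how well an adversary can tell $\CBC_\pi$ from a random function. The queries must be prefix-free, meaning that none is a prefix of another. This holds for distinct messages of equal length, or when the length is encoded in the first block.

For $q$ queries of at most $\ell$ blocks, the first analyses bounded the advantage by $O(\ell^2q^2/N)$ \cite{BKR00,PR00}. Bellare, Pietrzak and Rogaway~\cite{BPR05} improved this to $O(\ell q^2/N)$ for $\ell<N^{1/3}$. The birthday attack achieves only $\Omega(q^2/N)$. The corresponding gap has since been closed, over a range of lengths, for the encrypted variant EMAC~\cite{Pie06,JN16} and for the masked variants OMAC, XCBC and TMAC~\cite{CJN22}. As Chattopadhyay, Jha and Nandi point out in~\cite{CJN22}, this left the original CBC-MAC as the one member of the family without a tight bound.

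The original construction is harder to analyze because its tag is a chaining value, from which the adversary can resume the computation. For example, after receiving a tag $T_i$, it can query $(T_i,0,\dots,0)$. In this way, $q$ queries trace a single trajectory of $\pi$ of length $q\ell$. If two such trajectories meet, one hidden collision forces further collisions in many later messages. We cannot afford to exclude these events, since the last calls to $\pi$ are expected to meet internal calls about $\ell q^2/N$ times.

\subsection{Our contributions}

We show that CBC-MAC is secure as long as the number of messages is $o(N^{1/2})$ and their total length is $o(N^{2/3})$ (Theorem~\ref{thm:main}). The bound has explicit constants and places no separate restriction on the longest message. It implies that the optimal advantage is of order $q^2/N$ whenever
\[
n\ell^2\le q\le\min\{N^{1/2},\,N/\ell^3\}
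\]
(Corollary~\ref{cor:tight}). In particular, for every $\ell\le N^{1/6}$, the number of queries needed for constant advantage is $\Theta(N^{1/2})$. The earlier guarantee was $\Omega((N/\ell)^{1/2})$.

The main step is a lower bound on the probability that given messages receive given tags (Theorem~\ref{thm:point}). We group the possible internal collisions into runs, which we call \emph{ladders}, and sum over families of ladders. To first order, only ladders that overlap themselves and alignments of two branching points cause a loss. We use the order of the queries and the randomness of the tags to show that an adaptive adversary can create few of these.

\subsection{Related work}

Petrank and Rackoff~\cite{PR00} extended the analysis of~\cite{BKR00} from messages of equal length to prefix-free queries. Bernstein~\cite{Ber05} gave a short proof based on lower bounds for interpolation probabilities. We use the same reduction, which is a form of Patarin's coefficients~H technique~\cite{Pat08}.

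The proof in~\cite{BPR05} builds on~\cite{DGH04} and enumerates structure graphs, which record the internal collisions of two messages. Jha and Nandi~\cite{JN16} found and repaired an error in that enumeration. They obtained the bound $O(q\sigma/N)$ for total length $\sigma$ and $\ell<N^{1/3}$. It matters that $\pi$ is a permutation: with a random function, there are attacks whose advantage grows with the length~\cite{JMN17}.

Summing over quotients of a labeled graph is also the standard way to study words in random permutations~\cite{Nic94,Pud14}, and our pair graph is a version of the fiber product of Stallings~\cite{Sta83}. Here the graph grows with $N$, and it depends on the permutation through the choices of the adversary.

\medskip
Section~\ref{sec:point} defines ladders and states the interpolation bound. Section~\ref{sec:security} gives the security bound, shows that it is tight and compares it with earlier results. All proofs are in the appendices.

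\section{Interpolation probabilities}\label{sec:point}

A \emph{transcript} is a sequence $\tau=((M_1,T_1),\dots,(M_q,T_q))$, where the $M_i$ are distinct prefix-free messages and $T_i\in V$. In this section, we fix a transcript with distinct tags and study
\[
P(\tau):=\pr\big(\CBC_\pi(M_i)=T_i\ \text{for all } i\big).
\]

\subsection{The transcript graph}

Take the prefix tree of the messages, and merge its root and its $q$ leaves into one vertex $*$. The arcs of the resulting directed graph are the nonempty prefixes of the messages. Let $s$ be their number. Apart from $*$, there are $s-q$ vertices, one for each nonempty prefix that is not a message.

The tail $\tl(e)$ of an arc $e$ is the vertex of the prefix obtained by deleting its last block, and the head $\hd(e)$ is the vertex of $e$ itself. Let $b_e$ be the last block of $e$. Let $c_e=T_i$ if $e=M_i$, and $c_e=0$ if $e$ is not a message. Then
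\begin{equation}\label{eq:folded}
\text{an arc $e$ is determined by $(\tl(e),b_e)$, and also by $(\hd(e),c_e)$.}
\end{equation}

An \emph{assignment} $z$ gives a value $z_u\in V$ to each vertex $u$, with $z_*=0$. It defines an input and an output for each arc:
\[
x_e=z_{\tl(e)}+b_e,\qquad y_e=z_{\hd(e)}+c_e .
\]
A permutation $\pi$ produces $\tau$ if and only if there is an assignment with $\pi(x_e)=y_e$ for all $e$, and this assignment is then unique. Call $z$ \emph{consistent} if $x_e=x_f\Leftrightarrow y_e=y_f$ for all arcs $e,f$, and let $\kappa(z)$ be the number of distinct inputs. With $(N)_k=N(N-1)\cdots(N-k+1)$, we get
\begin{equation}\label{eq:sum}
P(\tau)=\sum_{z\text{ consistent}}\frac1{(N)_{\kappa(z)}}.
\end{equation}

A vertex is a \emph{hub} if it is $*$ or has at least two outgoing arcs. The other vertices are \emph{plain}, and each of them has one incoming and one outgoing arc. In a rooted tree with $q$ leaves, the quantities $(\text{out-degree}-1)$ of the non-leaf nodes sum to $q-1$. So there are at most $q$ hubs, and
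\begin{equation}\label{eq:hubs}
\text{at most $2q$ arcs have a hub as tail, and at most $2q$ have a hub as head.}
\end{equation}

\subsection{Ladders}

A \emph{link} is an unordered pair $\{e,f\}$ of distinct arcs. Its \emph{input equation} is $x_e=x_f$ and its \emph{output equation} is $y_e=y_f$. Both have the form $z_u+z_v=\delta$. If $u=v$, then $\delta\ne0$ by~\eqref{eq:folded}, and the equation never holds. If $u\neq v$, we call the equation a \emph{relation} and identify it with the pair $(\{u,v\},\delta)$. Let $\Rc$ be the set of relations. Different links may give the same relation.

The \emph{pair graph} is the directed bipartite graph whose nodes are the links and the relations. Each link has an edge from its input equation and an edge to its output equation, whenever these are relations. By a \emph{component} we mean a weakly connected component of this graph.

A component with $L$ links has at most $2L$ edges, and hence at most $L+1$ relations. We call it \emph{full} if it has exactly $L+1$. A full component is a tree in which every link has both of its edges. Summing over the components gives
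\begin{equation}\label{eq:euler}
|\Rc|\le\binom s2+\#\{\text{full components}\}.
\end{equation}

A \emph{ladder} is a full component that contains no relation between two hubs. By~\eqref{eq:folded}, a relation involving a plain vertex is the input equation of at most one link, and the output equation of at most one link. A ladder is therefore a directed path
\[
\rho_0\to\{e_1,f_1\}\to\rho_1\to\cdots\to\{e_L,f_L\}\to\rho_L .
\]
We can name the arcs so that $e_1,\dots,e_L$ and $f_1,\dots,f_L$ are walks in the transcript graph. These are the \emph{rails} of the ladder. If their vertices are $u_0,\dots,u_L$ and $v_0,\dots,v_L$, then $\rho_j$ is a relation between $u_j$ and $v_j$. Comparing the two expressions for its constant, we find
\begin{equation}\label{eq:rung}
c_{e_j}+b_{e_{j+1}}=c_{f_j}+b_{f_{j+1}},\qquad 1\le j<L.
\end{equation}

\begin{defn}
A ladder is \emph{simple} if the $2L$ arcs of its rails are distinct and no plain vertex occurs twice in the list $u_0,\dots,u_L,v_0,\dots,v_L$. We write $\Lc$ for the set of simple ladders.
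\end{defn}

\subsection{A pointwise bound}

The following heuristic explains the result and is not used in the proof. Consider the sum~\eqref{eq:sum} multiplied by $N^q$. Assignments that satisfy no relation contribute about $\exp\{(\binom s2-|\Rc|)/N\}$, which can be very small. Imposing a simple ladder with $L$ links removes $L+1$ free values and $L$ constraints on $\pi$, so it multiplies the contribution by about $1/N$. If ladders could be imposed independently, the total would be about
\[
\exp\Big\{\frac1N\Big(\binom s2-|\Rc|+|\Lc|\Big)\Big\}.
\]
By~\eqref{eq:euler}, the only loss comes from full components that are not simple ladders. To count those, we need a condition on the tags.

\begin{defn}\label{def:reg}
Let $a_i$ be the first block of $M_i$. The transcript is \emph{regular} if its tags are distinct and, for every $\gamma\in V$, at most $n$ indices $j$ satisfy
\begin{equation}\label{eq:reg}
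T_j+\gamma\in\{T_1,\dots,T_{j-1},\,a_1,\dots,a_j\}.
\end{equation}
\end{defn}

The condition compares $T_j$ only with values fixed before $T_j$ is seen. It does not restrict how later messages depend on earlier tags.

\begin{thm}[Interpolation bound]\label{thm:point}
Let $\tau$ be a regular transcript with $q\ge1$ messages and $s$ distinct nonempty prefixes. Then $P(\tau)\ge(1-\eps(q,s))N^{-q}$, where
\[
\eps(q,s):=\frac{13q^2}{N}+\frac{s\,(\sqrt{2nq}+2n+4)}{N}+\frac{9s^3}{N^2}.
\]
\end{thm}

\section{Security of CBC-MAC}\label{sec:security}

\subsection{Upper bound}

An adversary is a computationally unbounded, possibly randomized algorithm that queries an oracle adaptively and outputs a bit. We require its queries to be distinct and prefix-free, and to obey the stated size limits, whatever answers it receives. The real oracle is $\CBC_\pi$ with $\pi$ uniformly random. The ideal oracle returns independent uniform elements of $V$. The \emph{advantage} is the absolute difference between the probabilities of outputting $1$ under the two oracles.

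\begin{thm}[Security]\label{thm:main}
Every adversary that makes at most $q$ queries, with at most $\sigma$ blocks in total, has advantage at most
\begin{equation}\label{eq:main}
\frac{15q^2}{N}+\frac{\sigma\,(\sqrt{2nq}+2n+4)}{N}+\frac{9\sigma^3}{N^2}.
\end{equation}
\end{thm}

For $q\le N^{1/2}$ and $\sigma\le N^{2/3}$, the middle term is $O(\sqrt n\,N^{-1/12})$. The bound thus tends to zero whenever $q=o(N^{1/2})$ and $\sigma=o(N^{2/3})$. As usual, when $\pi$ is replaced by a block cipher, one adds the advantage of distinguishing the cipher from a random permutation with $\sigma$ queries.

\subsection{Tightness}

Let $\Adv(q,\ell)$ be the largest advantage attainable with at most $q$ queries of at most $\ell$ blocks each.

\begin{cor}\label{cor:tight}
If $q\ge2$ and $n\ell^2\le q\le\min\{N^{1/2},N/\ell^3\}$, then
\[
\frac{q^2}{6N}\le\Adv(q,\ell)\le\frac{32\,q^2}{N}.
\]
The same holds when every query must have exactly $\ell$ blocks.
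\end{cor}

When $\ell\le N^{1/6}$, the upper limit on $q$ is just the birthday bound $N^{1/2}$.

\begin{rem}
Some condition relating $q$ and $\ell$ is necessary, because of the divisor effect that appears in~\cite{BPR05}. Let $b\neq0$ and $1\le k\le N$. Compare the message $(0,b)$ with the message made of $k+1$ zero blocks followed by $b$. Their tags agree exactly when the length of the cycle of $\pi$ through $0$ divides $k$. That length is uniform on $\{1,\dots,N\}$. So two queries achieve advantage $(d(k)-1)/N$, where the number of divisors $d(k)$ is unbounded.
\end{rem}

\subsection{Comparison with earlier bounds}

The bound $O(q\sigma/N)$ of~\cite{JN16} guarantees security up to about $(N/\ell)^{1/2}$ messages of length $\ell<N^{1/3}$. Theorem~\ref{thm:main} raises this to $\min\{N^{1/2},N^{2/3}/\ell\}$, which is of larger order for all $1\ll\ell\ll N^{1/3}$. For a concrete case, take $n=128$, $\ell=2^{20}$ (messages of 16~MiB) and $q=2^{54}$. Then $\ell q^2/N=1$ and the earlier bounds say nothing, while~\eqref{eq:main} is less than $2^{-16}$.

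The range in Corollary~\ref{cor:tight} has the same form as the ranges known for the variants. Pietrzak's tight bound for EMAC~\cite{Pie06} assumes $q\ge\ell^2$ and $\ell\le N^{1/8}$. The corrected analysis in~\cite{JN16} allows lengths up to $N^{1/4}$. The bound $O(q^2/N+q\ell^2/N)$ of~\cite{CJN22} for the masked variants is tight for $q\ge\ell^2$, and so also reaches $\ell=N^{1/4}$. Our bound reaches $q\asymp N^{1/2}$ only for $\ell=O(N^{1/6})$. We do not know whether the term $\sigma^3/N^2$ can be removed, and we claim no tightness outside the range of Corollary~\ref{cor:tight}.

\begin{thebibliography}{DGH+04}

\bibitem[Ber05]{Ber05} D.~J. Bernstein. A short proof of the unpredictability of cipher block chaining. Manuscript, 2005.

\bibitem[BKR00]{BKR00} M.~Bellare, J.~Kilian and P.~Rogaway. The security of the cipher block chaining message authentication code. \emph{J. Comput. Syst. Sci.} 61 (2000), 362--399.

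\bibitem[BPR05]{BPR05} M.~Bellare, K.~Pietrzak and P.~Rogaway. Improved security analyses for CBC MACs. \emph{CRYPTO 2005}, LNCS 3621.

\bibitem[CJN22]{CJN22} S.~Chattopadhyay, A.~Jha and M.~Nandi. Towards tight security bounds for OMAC, XCBC and TMAC. \emph{ASIACRYPT 2022}. IACR ePrint 2022/1234.

\bibitem[DGH+04]{DGH04} Y.~Dodis, R.~Gennaro, J.~H{\aa}stad, H.~Krawczyk and T.~Rabin. Randomness extraction and key derivation using the CBC, cascade and HMAC modes. \emph{CRYPTO 2004}.

\bibitem[JMN17]{JMN17} A.~Jha, A.~Mandal and M.~Nandi. On the exact security of message authentication using pseudorandom functions. \emph{IACR Trans. Symmetric Cryptol.} 2017(1), 427--448.

\bibitem[JN16]{JN16} A.~Jha and M.~Nandi. Revisiting structure graphs: applications to CBC-MAC and EMAC. \emph{J. Math. Cryptol.} 10 (2016). IACR ePrint 2016/161.

\bibitem[KST54]{KST54} T.~K\H{o}v\'ari, V.~T. S\'os and P.~Tur\'an. On a problem of K.~Zarankiewicz. \emph{Colloq. Math.} 3 (1954), 50--57.

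\bibitem[Nic94]{Nic94} A.~Nica. On the number of cycles of given length of a free word in several random permutations. \emph{Random Structures Algorithms} 5 (1994).

\bibitem[Pat08]{Pat08} J.~Patarin. The ``coefficients H'' technique. \emph{Selected Areas in Cryptography 2008}.

\bibitem[Pie06]{Pie06} K.~Pietrzak. A tight bound for EMAC. \emph{ICALP 2006}, LNCS 4052, 168--179.

\bibitem[PR00]{PR00} E.~Petrank and C.~Rackoff. CBC MAC for real-time data sources. \emph{J. Cryptology} 13 (2000).

\bibitem[Pud14]{Pud14} D.~Puder. Primitive words, free factors and measure preservation. \emph{Israel J. Math.} 201 (2014). arXiv:1104.3991.

\bibitem[Sta83]{Sta83} J.~R. Stallings. Topology of finite graphs. \emph{Invent. Math.} 71 (1983), 551--565.

\end{thebibliography}

\appendix

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:point}}

Throughout this subsection, $\tau$ is regular. We also assume $\eps(q,s)<1$, since otherwise there is nothing to prove. Then $13q^2<N$, so $n\ge4$ and $12s<N$. In particular,
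\begin{equation}\label{eq:small}
9q^2<N,\qquad 4s\le N/2,\qquad 1+\ln s\le\ln N\le n .
\end{equation}
The theorem follows from two propositions. The first counts the exceptional components, and the second evaluates the sum over families of simple ladders.

\begin{prop}\label{prop:count}
The number of full components that are not simple ladders is at most
\[
B:=4q^2+s\sqrt{2nq}+2ns .
\]
\end{prop}

\begin{prop}\label{prop:sum}
Let $\eta:=9q^2/N+4s/N+9s^3/N^2$. Then
\[
N^qP(\tau)\ge(1-\eta)\exp\Big\{\frac1N\Big(\binom s2-|\Rc|+|\Lc|\Big)\Big\}.
\]
\end{prop}

By~\eqref{eq:euler} and Proposition~\ref{prop:count}, the exponent in Proposition~\ref{prop:sum} is at least $-B/N$. Hence
\[
N^qP(\tau)\ge1-\eta-B/N=1-\eps(q,s),
\]
which proves the theorem.\qed

\subsubsection{Proof of Proposition~\ref{prop:count}}

Every vertex other than $*$ has a single incoming arc, so a rail can be traced backwards in only one way until it reaches $*$. We first discard a small number of ladders so that this remains true at $*$. In any remaining ladder that overlaps itself, one rail begins as a shift of the other, and such ladders are easy to count.

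\paragraph{Relations between hubs}
Such a relation comes from two arcs with hub tails or from two arcs with hub heads. By~\eqref{eq:hubs}, there are at most $2\binom{2q}2\le4q^2$ of them. So at most $4q^2$ full components are not ladders.

\paragraph{Turns}
A \emph{turn} is an ordered pair $(f,g)$ of arcs with $\hd(f)=*=\tl(g)$. Its \emph{label} is $c_f+b_g$. A ladder \emph{uses} the turn if $f$ and $g$ are consecutive arcs of one of its rails.

For $\gamma\in V$, let $w(\gamma)$ be the number of plain vertices whose outgoing arc $e$ has $b_e=\gamma$. Thus $\sum_\gamma w(\gamma)\le s$. The \emph{weight} of a turn with label $\gamma$ is $w(\gamma)$.

The number of ladders that use a turn is at most its weight. To see this, suppose that $(e_j,e_{j+1})=(f,g)$. Then $u_j=*$, so $v_j$ is plain and $c_{f_j}=0$. By~\eqref{eq:rung}, the outgoing arc of $v_j$ has last block $c_f+b_g$. The vertex $v_j$ determines its incoming arc $f_j$, and the link $\{f,f_j\}$ determines the ladder.

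For an arc $e$, let $i(e)$ be the least $i$ such that $e$ is a prefix of $M_i$. Prefix-freeness gives $i(M_j)=j$. A turn $(f,g)$ is \emph{forward} if $i(f)<i(g)$, and \emph{backward} otherwise. For each $g$ that is the second arc of some forward turn, choose one such forward turn of largest weight and call it \emph{principal}.

\begin{lem}\label{lem:turns}
The backward turns have total weight at most $ns$. The forward turns that are not principal have total weight at most $s\sqrt{2nq}$.
\end{lem}

The proof is in Appendix~\ref{app:aux}. It remains to show that at most $ns$ non-simple ladders use only principal turns.

\paragraph{Overlapping ladders}
Define a partial map $p$ on the arcs as follows. If $\tl(g)\ne*$, let $p(g)$ be the unique arc into $\tl(g)$. If $(f,g)$ is a principal turn, let $p(g)=f$. In the first case, $p(g)$ is a shorter prefix and $i(p(g))\le i(g)$. In the second, $i(p(g))<i(g)$. It follows that $p$ has no cycles.

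Consider a non-simple ladder that uses only principal turns. Its rails satisfy $e_j=p(e_{j+1})$ and $f_j=p(f_{j+1})$ for $1\le j<L$. Put $e_0=p(e_1)$ and $f_0=p(f_1)$ whenever these are defined. If $u_j$ is plain, then $e_j$ is defined and is its incoming arc, also for $j=0$. The same holds for $v_j$ and $f_j$. So a repeated plain vertex gives a repeated arc, and in all cases two defined entries of the list
\[
e_0,\dots,e_L,\ f_0,\dots,f_L
\]
are equal.

These entries lie on different rails, because $p$ has no cycles. Say $e_j=f_k$. We have $j\ne k$, since $e_j$ and $f_j$ have the distinct heads $u_j$ and $v_j$. After exchanging the rails if necessary, $d:=j-k$ lies in $\{1,\dots,L\}$. Applying $p^k$ to both sides shows that $f_0$ is defined and equals $e_d$. Therefore
\[
p^d(f_r)=p^{d-r}(f_0)=p^{d-r}(e_d)=e_r,\qquad r=1,\dots,d .
\]
The ladder thus contains $d$ distinct links of the form $\{f,p^d(f)\}$.

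For each $d$, there are at most $s$ links of this form, and different ladders share no link. The number of ladders under consideration is therefore at most
\[
\sum_{d=1}^s\frac sd\le s(1+\ln s)\le ns,
\]
by~\eqref{eq:small}. Adding the contributions gives $B$.\qed

\subsubsection{Proof of Proposition~\ref{prop:sum}}

We keep only those terms of~\eqref{eq:sum} whose collisions form a family of simple ladders that do not interact. Say that two distinct relations \emph{clash} if one of the following holds:
\begin{enumerate}
\item[(i)] They involve a common plain vertex.
\item[(ii)] They are $z_u+z_H=\delta$ and $z_{u'}+z_H=\delta'$, where $H$ is a hub and $u\ne u'$ are plain, and their sum $z_u+z_{u'}=\delta+\delta'$ belongs to $\Rc$.
\end{enumerate}

\begin{lem}\label{lem:clash}
No two relations of the same simple ladder clash. The total number of clashing pairs in $\Rc$ is at most $4s^3$.
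\end{lem}

For $S\subseteq\Lc$, the links and relations of $S$ are those of its members. If $S$ has $L(S)$ links, then it has $L(S)+|S|$ relations. We call $S$ \emph{admissible} if no two of its relations clash and at most $q$ of them involve a hub. Let $Z(S)$ be the set of assignments that satisfy all the relations of $S$ and no other relation in $\Rc$. These sets are disjoint for different $S$.

\begin{lem}\label{lem:assign}
Let $S$ be admissible. Then every $z\in Z(S)$ is consistent and has $\kappa(z)=s-L(S)$. Moreover,
\[
|Z(S)|\ge N^{\,s-q-L(S)-|S|}\Big(1-\frac{9q^2}N\Big)\exp\Big\{-\frac{|\Rc|}N-\frac{4s^3}{N^2}\Big\}.
\]
\end{lem}

Both lemmas are proved in Appendix~\ref{app:aux}.

\paragraph{The contribution of one family}
For $0\le L\le s$, we have
\[
\frac{N^{s-L}}{(N)_{s-L}}\ge\exp\Big\{\frac1N\binom{s-L}2\Big\}\ge\exp\Big\{\frac1N\binom s2-\frac{sL}N\Big\}.
\]
Combining this with~\eqref{eq:sum} and Lemma~\ref{lem:assign} gives
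\begin{equation}\label{eq:first}
N^qP(\tau)\ge\Big(1-\frac{9q^2}N\Big)\exp\Big\{\frac1N\Big(\binom s2-|\Rc|\Big)-\frac{4s^3}{N^2}\Big\}\cdot\Sigma,
\end{equation}
where
\[
\Sigma:=\sum_{S\text{ admissible}}N^{-|S|}e^{-sL(S)/N}.
\]

\paragraph{Summing over families}
Let $\mathbf S$ contain each simple ladder independently with probability $1/(N+1)$. Then $\pr(\mathbf S=S)=N^{-|S|}(1+1/N)^{-|\Lc|}$. Using $e^{-t}\ge1-t$, we obtain
\[
\Sigma\ge\Big(1+\frac1N\Big)^{|\Lc|}\Big(1-\pr(\mathbf S\text{ is not admissible})-\frac sN\,\ex L(\mathbf S)\Big).
\]
We bound the terms in turn.

By Lemma~\ref{lem:clash}, a clashing pair can occur in $\mathbf S$ only if two specified distinct ladders are both chosen. So $\mathbf S$ has a clash with probability at most $4s^3/N^2$.

By~\eqref{eq:hubs}, at most $4qs$ relations involve a hub. The expected number of them in $\mathbf S$ is at most $4qs/N$. By Markov's inequality, that number exceeds $q$ with probability at most $4s/N$.

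There are at most $s^2/2$ links, so $\ex L(\mathbf S)\le s^2/(2N)$ and $|\Lc|\le s^2/2$. Since $\ln(1+t)\ge t-t^2/2$ for $t\ge0$, we conclude that
\begin{equation}\label{eq:second}
\Sigma\ge\exp\Big\{\frac{|\Lc|}N-\frac{s^2}{4N^2}\Big\}\Big(1-\frac{4s}N-\frac{9s^3}{2N^2}\Big).
\end{equation}
The last factor is positive because $\eps(q,s)<1$.

Now substitute~\eqref{eq:second} into~\eqref{eq:first}. The result follows from
\[
\Big(1-\frac{9q^2}N\Big)\exp\Big\{-\frac{17s^3}{4N^2}\Big\}\Big(1-\frac{4s}N-\frac{9s^3}{2N^2}\Big)\ge1-\eta .
\]
This completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume that $q^2\le N$. By fixing its coins, we may also assume that the adversary is deterministic. Its advantage is then at most the total variation distance between the laws of the transcript under the two oracles. We need one more lemma, proved in Appendix~\ref{app:aux}.

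\begin{lem}\label{lem:reg}
If $q^2\le N$, then under the ideal oracle the transcript is regular with probability at least $1-3q^2/(2N)$.
\end{lem}

Let $\tau$ be a transcript that the adversary can produce, and let $q(\tau)\le q$ be its number of queries. Its probability is $N^{-q(\tau)}$ under the ideal oracle and $P(\tau)$ under the real one. It has at most $\sigma$ nonempty prefixes, and $\eps$ is increasing in both arguments. Theorem~\ref{thm:point} and Lemma~\ref{lem:reg} therefore bound the total variation distance by
\[
\sum_\tau\max\big\{N^{-q(\tau)}-P(\tau),\,0\big\}\le\frac{3q^2}{2N}+\eps(q,\sigma).
\]
This is at most~\eqref{eq:main}.\qed

\subsection{Proof of Corollary~\ref{cor:tight}}

For the upper bound, put $\sigma=q\ell$ in~\eqref{eq:main}. From $n\ell^2\le q$ we get
\[
\sigma\sqrt{2nq}\le\sqrt2\,q^2\qquad\text{and}\qquad(2n+4)\sigma\le6n\ell q\le6q^2 .
\]
From $q\ell^3\le N$ we get $\sigma^3/N^2\le q^2/N$. The constants add up to $15+\sqrt2+6+9<32$.

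The lower bound is the usual birthday attack. Query $q$ messages of length $\ell$ that differ only in their last block. The real oracle returns distinct tags. The ideal oracle repeats a tag with probability at least $1-e^{-t}$, where $t=\binom q2/N$. Since $q^2/(4N)\le t\le1/2$, this probability is at least $3t/4\ge q^2/(6N)$.\qed

\section{Proofs of auxiliary lemmas}\label{app:aux}

\subsection{Lemmas in the proof of Theorem~\ref{thm:point}}

\begin{proof}[Proof of Lemma~\ref{lem:turns}]
Let $(M_j,g)$ be a backward turn with label $\gamma$. Then $T_j+\gamma=b_g=a_{i(g)}$ with $i(g)\le j$, so $j$ satisfies~\eqref{eq:reg}. Moreover, $j$ and $\gamma$ determine $g$. Hence at most $n$ backward turns have label $\gamma$, and the total weight of the backward turns is at most $n\sum_\gamma w(\gamma)\le ns$.

For the forward turns, we use a weighted form of the double counting argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST54}. Fix an arc $g$ with tail $*$. Let $w_1\ge w_2\ge\cdots$ be the weights of the forward turns $(f,g)$, and let $W_g=\sum_{k\ge2}w_k$ be the total weight of those that are not principal. Since $w_k^2\le w_1w_k$,
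\[
W_g^2\le\sum_{k\ne k'}w_kw_{k'}\le\sum_{j\ne j'}w(T_j+b_g)\,w(T_{j'}+b_g),
\]
where the sums are over ordered pairs.

Given $\gamma,\gamma'\in V$, consider the triples $(j,j',g)$ with $j\ne j'$, $T_j+b_g=\gamma$ and $T_{j'}+b_g=\gamma'$. They satisfy $T_j+T_{j'}=\gamma+\gamma'$. By regularity, there are at most $n$ choices for $\max\{j,j'\}$. This choice determines the other index, because the tags are distinct. The ordered pair $(j,j')$ then determines $g$. So there are at most $2n$ such triples, and
\[
\sum_gW_g^2\le2n\sum_{\gamma,\gamma'}w(\gamma)w(\gamma')\le2ns^2 .
\]
At most $q$ arcs have tail $*$. The Cauchy--Schwarz inequality now gives $\sum_gW_g\le s\sqrt{2nq}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clash}]
Consider relations $\rho_j$ and $\rho_k$ of a simple ladder, with $j<k$. By definition, they share no plain vertex. Suppose that they clash as in (ii), with $\rho_j$ being $z_u+z_H=\delta$ and $\rho_k$ being $z_{u'}+z_H=\delta'$.

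Assume first that their sum is an input equation. Then $b_g+b_{g'}=\delta+\delta'$, where $g$ and $g'$ are the outgoing arcs of $u$ and $u'$. Since $j<L$, the relation $\rho_j$ is the input equation of a link $\{g,h\}$ with $\tl(h)=H$, and $b_g+b_h=\delta$. It follows that $b_{g'}+b_h=\delta'$, so the link $\{g',h\}$ has input equation $\rho_k$. Both links belong to the ladder, because it is a component. The arc $h$ then occurs twice on the rails, a contradiction.

Assume next that the sum is an output equation. Then $c_g+c_{g'}=\delta+\delta'$, where $g$ and $g'$ are now the incoming arcs of $u$ and $u'$. Since $k>0$, the relation $\rho_k$ is the output equation of a link $\{g',h\}$ with $\hd(h)=H$. The link $\{g,h\}$ then has output equation $\rho_j$, and again $h$ occurs twice. This proves the first claim.

For the second claim, note that a relation involving a plain vertex $u$ is either the input equation of a link containing the outgoing arc of $u$, or the output equation of a link containing its incoming arc. Hence
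\begin{equation}\label{eq:plain}
\text{each plain vertex is involved in at most $2s$ relations.}
\end{equation}
For the same reason, there are at most two relations between two given plain vertices.

The number of pairs of type (i) is thus at most $s\binom{2s}2\le2s^3$. An ordered pair of type (ii) is determined by $u$, the first relation, $u'$ and the sum. This gives at most $s\cdot2s\cdot s\cdot2$ ordered pairs, and so at most $2s^3$ unordered ones.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:assign}]
Regard each relation of $S$ as an edge between its two vertices. No edge joins two hubs, and each plain vertex lies on at most one edge. The resulting graph $F$ on the $s-q+1$ vertices is therefore a forest. Each of its trees is a star centered at a hub (possibly with no edges), an edge between two plain vertices, or a single plain vertex. As $F$ has $L(S)+|S|$ edges, it has $s-q-L(S)-|S|$ trees besides the one containing $*$.

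Let $z\in Z(S)$. A link of $S$ has both of its equations satisfied. Any other link has neither satisfied, since each of its equations is impossible or is a relation outside $S$. Hence $z$ is consistent, and $x_e=x_f$ for $e\ne f$ exactly when $\{e,f\}$ is a link of $S$. Three arcs with the same input would have distinct tails by~\eqref{eq:folded}, and their input equations would form a triangle in $F$. So the links of $S$ are disjoint pairs, and $\kappa(z)=s-L(S)$.

We now count $Z(S)$. An assignment satisfying the relations of $S$ is specified by one free value for each tree that does not contain $*$.

A relation outside $S$ whose two vertices lie in the same tree is false for every such assignment. Indeed, if the two vertices are adjacent in $F$, then its constant differs from that of the relation joining them. Otherwise they are two leaves of a star, and the relation could hold only if the two corresponding edges clashed as in (ii).

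It remains to avoid the relations between different trees. Order the trees starting with that of $*$, followed by the other trees that contain a hub, and then the rest. Let $r_C$ be the number of relations between a tree $C$ and the earlier trees. Once the earlier values are chosen, each of these relations excludes one value for $C$. So at least $N-r_C$ values remain.

Since $S$ is admissible, the trees containing hubs have at most $q$ plain vertices in total. By~\eqref{eq:hubs}, at most $3q$ arcs have their tail in these trees, and at most $3q$ have their head there. Over these trees, we thus have $\sum_Cr_C\le2\binom{3q}2\le9q^2<N$, and
\[
\prod_C\Big(1-\frac{r_C}N\Big)\ge1-\frac{9q^2}N .
\]

Each remaining tree has at most two vertices, all plain. So $r_C\le4s\le N/2$ by~\eqref{eq:plain} and~\eqref{eq:small}. Also, $\sum_Cr_C\le|\Rc|\le s^2$, which gives $\sum_Cr_C^2\le4s^3$. Using $1-t\ge e^{-t-t^2}$ for $0\le t\le1/2$, the product over these trees satisfies
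\[
\prod_C\Big(1-\frac{r_C}N\Big)\ge\exp\Big\{-\frac{|\Rc|}N-\frac{4s^3}{N^2}\Big\}.
\]
Multiplying the two products by $N^{\,s-q-L(S)-|S|}$ gives the stated bound.
\end{proof}

\subsection{Lemma in the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
The tags fail to be distinct with probability at most $q^2/(2N)$.

Fix $\gamma\in V$, and let $E_j$ be the event that a $j$th query is made and~\eqref{eq:reg} holds. The set in~\eqref{eq:reg} has at most $2j-1$ elements and is determined by the earlier answers. So $E_j$ has conditional probability at most $(2j-1)/N$ given those answers. These bounds sum to $q^2/N$. The probability that at least $n+1$ of the events occur is therefore at most
\[
\sum_{j_1<\dots<j_{n+1}}\ \prod_{r=1}^{n+1}\frac{2j_r-1}N\le\frac{(q^2/N)^{n+1}}{(n+1)!}.
\]
Since $(n+1)!\ge2^n=N$ and $q^2\le N$, the sum of this bound over all $\gamma\in V$ is at most $q^2/N$. Adding the probability of a repeated tag proves the lemma.
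\end{proof}

\end{document}
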